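\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\d}{\mathrm d}
\renewcommand{\i}{\mathrm i}
\newcommand{\bo}{\partial M}
\newcommand{\Mint}{M^{\rm int}}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\HS}{{\rm HS}}

\title[Rigidity of rough conformal metrics]{One-sided rigidity of rough conformal metrics for the Calder\'on problem, without unique continuation}
\author{Claude}
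\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g_0$ be any smooth metric on a compact manifold of dimension $n\ge3$, and let $c$ be a bounded function in $W^{s,4}$, $s>1/4$; for example, $c\in C^\alpha$ with $\alpha>1/4$. We prove that the Dirichlet-to-Neumann map on an arbitrary boundary patch distinguishes $e^{2c}g_0$ from every other bounded measurable metric whose conductivity is everywhere larger, or everywhere smaller. No smallness is assumed, and the sign condition cannot be removed at this regularity. In place of unique continuation, we prove a Carleman estimate which holds for all but a vanishing fraction of the modes. Uniqueness for inclusions and for continuous piecewise polynomial perturbations of such backgrounds follows.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Let $(M,g_0)$ be a smooth compact connected Riemannian manifold with boundary, of dimension $n\ge3$, and let $\Gamma\subset\bo$ be nonempty and open. By a \emph{measurable metric} we mean a measurable field $g$ with $C^{-1}g_0\le g\le Cg_0$. Its conductivity is
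\[
A_g=\sqrt{\det g}\,g^{-1}.
\]
This is a quadratic form on covectors with values in densities, so inequalities between conductivities do not depend on the coordinates. Let $\mathcal H_g$ be the space of complex weak solutions $u\in H^1(M)$ of $\diver(A_g\nabla u)=0$ whose trace has compact support in $\Gamma$. The local Dirichlet-to-Neumann (DN) map is given by
\[
\langle\Lambda_gf,f\rangle=\int_MA_g\nabla u\cdot\nabla\bar u\,\d x,\qquad u\in\mathcal H_g,\quad u|_{\bo}=f.
\]

Smooth metrics are now known to be determined by $\Lambda_g$ up to isometry \cite{OpenAI-smooth}, while bounded measurable ones are not, even when they are conformally Euclidean \cite{OpenAI-rough}. We ask what can be determined in between. We consider backgrounds $e^{2c}g_0$ with
\begin{equation}\label{reg}
c\in L^\infty(M)\cap W^{s,4}(M),\qquad s>1/4.
\end{equation}
This class contains $C^\alpha(M)$ for every $\alpha>1/4$. It also contains the bounded functions in $W^{t,p}(M)$ when $tp>1$ and $p\le4$, so $c$ need not be continuous.

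Throughout, $W\subset M$ is a connected, relatively open set meeting $\Gamma$. The case $W=M$ is allowed. Our first result gives solutions with large energy on any prescribed subset of $W$ of positive measure, and small energy off $W$. Norms and volumes are taken with respect to $g_0$.

\begin{theorem}\label{thm1}
Let $c$ satisfy \eqref{reg}, and let $g$ be a measurable metric with $g=e^{2c}g_0$ in $W$. Let $Q$ be a bounded measurable field of nonnegative quadratic forms on $T^*W$ which does not vanish almost everywhere. Then there are $u_k\in\mathcal H_g$ such that
\[
\int_WQ(\d u_k,\d\bar u_k)\,\d V\to\infty,\qquad \int_{M\setminus W}|\d u_k|^2\,\d V\to0 .
\]
\end{theorem}

Statements of this type are usually deduced from unique continuation. Here is why that route is closed, and what replaces it. A Carleman estimate at frequency $1/h$ gains a factor $h^{1/2}$. After a Liouville transform, a conformal factor with $s$ derivatives leaves a perturbation of size $h^s$, which the estimate cannot absorb when $s<1/2$. We therefore allow the estimate to fail, and we count the modes on which it does.

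The characteristic set of the conjugated operator has codimension two, and it carries about $h^{1-n}$ independent approximate solutions. The perturbation is harmful only when it takes a frequency near that set to another frequency near it. After averaging over a family of weights, this amounts to four real conditions. We deduce that the perturbation is the sum of a small operator and an operator of rank about $h^{4s-n}$. For $s>1/4$, this rank is negligible compared with $h^{1-n}$. The Carleman estimate holds on the remaining modes, see Proposition~\ref{pr1}, and that is enough for Theorem~\ref{thm1}.

Our main result is the following global rigidity theorem. The competing metric may be anisotropic and discontinuous, and nothing is assumed about either metric outside $W$.

\begin{theorem}\label{thm2}
Let $c$ satisfy \eqref{reg}, and let $g$, $\tilde g$ be measurable metrics with $g=e^{2c}g_0$ in $W$. Assume that
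\begin{equation}\label{sign}
A_{\tilde g}\ge A_g\ \text{ a.e.\ in }W,\qquad\text{or}\qquad A_{\tilde g}\le A_g\ \text{ a.e.\ in }W.
\end{equation}
If $\Lambda_{\tilde g}=\Lambda_g$, then $\tilde g=g$ a.e.\ in $W$.
\end{theorem}

Condition \eqref{sign} cannot be dropped. Indeed, for $1<p<2$ there are distinct uniformly elliptic scalar conductivities in $W^{1,p}$ with the same full DN map \cite{SharpW12}, and they satisfy \eqref{reg}. Since the sign is needed only in $W$, the theorem also applies to many perturbations that change sign.

\begin{corollary}\label{cor}
Let $c$ satisfy \eqref{reg}, and set $g=e^{2c}g_0$.

{\rm(a)} For $j=1,2$, let $D_j\subset\Mint$ be compact with connected complement, and let $g_j$ be a measurable metric equal to $g$ off $D_j$. Assume that each point of $\partial D_j$ is the center of arbitrarily small balls in which $A_{g_j}-A_g$ is semidefinite of one sign and not a.e.\ zero. If $\Lambda_{g_1}=\Lambda_{g_2}$, then $D_1=D_2$.

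{\rm(b)} Let $M\subset\R^n$, and let $\sigma_1,\sigma_2$ be continuous functions, each of them polynomial on the simplices of some finite triangulation of a neighborhood of $M$. If $e^{2\sigma_1}g$ and $e^{2\sigma_2}g$ have the same DN map, then $\sigma_1=\sigma_2$ in $M$.

{\rm(c)} There is a sequence of real functions in $\mathcal H_g$ whose differentials span $T_x^*M$ for a.e.\ $x$. If $c\in C^\alpha$, $\alpha>1/4$, then near each point of an open set of full measure, $n$ of them form a $C^1$ coordinate system.
\end{corollary}

We do not prove uniqueness for two arbitrary H\"older conformal factors, and we do not know whether $1/4$ is optimal in \eqref{reg}. The conformal class of the background has to be smooth.

\subsection*{Previous work}
The problem was posed by Calder\'on \cite{Calderon}, and Sylvester and Uhlmann \cite{SU} solved it for smooth scalar conductivities in dimensions $n\ge3$. Mu\~noz-Thon and Stefanov \cite{MTS} proved that smooth conformally Euclidean metrics are rigid under small smooth anisotropic perturbations; for the Euclidean metric, see also Lin \cite{Lin}. Global uniqueness for smooth metrics with local data was then obtained in \cite{OpenAI-smooth}, and extended to lower order terms and to the linearized problems in \cite{CFKU}. Compared with \cite{MTS}, Theorem~\ref{thm2} requires no smallness, no conformal flatness, no smoothness of $c$ or $\tilde g$, and only local data. The price is \eqref{sign}.

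For scalar conductivities in Euclidean domains, the regularity was lowered to $C^1$ by Haberman and Tataru \cite{HT}, to Lipschitz by Caro and Rogers \cite{CR}, and to $W^{1,n}$, $n=3,4$, by Haberman \cite{Haberman}. Uniqueness was recently proved for bounded $W^{1,2}$ conductivities \cite{CJLT}, and, when $n=3$, in $C^\alpha$ for $\alpha>0.815$ \cite{Liu}; see \cite{Borderline} for other fractional Sobolev spaces. Unique continuation fails for anisotropic H\"older coefficients \cite{Plis,Miller}, and this leads to nonuniqueness with local data \cite{DKN}. For scalar coefficients, Jeznach \cite{Jeznach} proved unique continuation when $\alpha>2/3$; see also \cite{Liu}.

For backgrounds with the unique continuation property, results like ours are classical. Theorem~\ref{thm1} extends the localized potentials of Gebauer \cite{Gebauer}, and Theorem~\ref{thm2} extends the converse monotonicity principle of Harrach and Ullrich \cite{HU}. Parts (a) and (b) of Corollary~\ref{cor} are analogs of theorems of Isakov \cite{Isakov} and of Kohn and Vogelius \cite{KV}. We are not aware of earlier results of this kind for H\"older exponents below $1/2$.

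Several of our tools are borrowed. Spaces adapted to the symbol and averaging over the weight come from \cite{HT}, and their use with convex weights from \cite{CR}. The Liouville transform with a mollified conductivity appears in \cite{PPU}. The splitting of a coefficient by its size is in the spirit of Cwikel \cite{Cwikel}, and the wave packets are H\"ormander's \cite{Hormander}. The new ingredients are the count of the exceptional modes and its use in place of unique continuation.

\section{Proof of Theorem~\ref{thm1}}\label{sec2}
We may assume that $1/4<s\le1/2$. If the theorem fails, then by homogeneity,
\begin{equation}\label{contra}
\int_WQ(\d u,\d\bar u)\,\d V\le C\int_{M\setminus W}|\d u|^2\,\d V\qquad\text{for all }u\in\mathcal H_g.
\end{equation}
This assumption is used only in Section~\ref{sec2g}, where we reach a contradiction.

\subsection{A tube and a family of weights}\label{sec2a}
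Extend $M$ slightly across its boundary. Choose $x_0\in W\cap\Mint$ in the essential support of $Q$. Take an embedded arc through $x_0$ which runs in $W$ and leaves $M$ transversally through $\Gamma$. A thin tube around it has coordinates $x=(x',x^n)$, defined near the closure of $U=\{|x'|<2,\ |x^n|<2\}$, such that $x_0=0$ and
\[
\overline U\cap M\subset W\cap\{x^n<1\},\qquad \overline U\cap\bo\subset\Gamma.
\]
In these coordinates, $A_g=\gamma A_0$ on $U\cap M$, where $\gamma=e^{(n-2)c}$ and $A_0=A_{g_0}$. Extend $A_0$ to a smooth uniformly positive matrix on $\R^n$, constant at infinity. Extend $\log\gamma$ to a compactly supported function in $L^\infty\cap W^{s,4}(\R^n)$. We regard $Q$ as a matrix, absorbing the volume density in it.

Fix $\chi\in C_0^\infty(U)$, real and equal to one near $\{|x'|\le1,\ |x^n|\le1\}$. The function $\psi=x^n-3|x'|^2$ has no critical points, and $\psi\le-1$ on $M\cap\supp\nabla\chi$. Fix a small ball $B\Subset\Mint\cap\{\chi=1\}$ centered at $0$, on which $\psi\ge-1/2$. Then $\int_B\tr Q\,\d x>0$.

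Let $\varphi_0\in C_0^\infty(\R^n)$ be real and equal to $e^{\lambda\psi}$ near $\overline U$. For $\theta\in\R^n$, $|\theta|\le\theta_0$, set
\[
\varphi=\varphi_0+\theta\cdot x,\qquad p(x,\xi)=A_0(x)(\xi+\i\nabla\varphi)\cdot(\xi+\i\nabla\varphi),
\]
where the dot product is bilinear. We fix $\lambda$ large and then $\theta_0$ small, so that $\nabla\varphi\ne0$ on $\overline U$ and H\"ormander's condition \cite[Chapter~VIII]{Hormander} holds:
\begin{equation}\label{bracket}
\{\Re p,\Im p\}>0\quad\text{when }x\in\overline U,\ p(x,\xi)=0.
\end{equation}
Decreasing $\theta_0$, we also have, for some $c_1>0$,
\begin{equation}\label{gap}
\inf_B\varphi\ge\sup_{M\cap\supp\nabla\chi}\varphi+c_1 .
\end{equation}

Below, $h>0$ is small, and all constants are independent of $h$ and $\theta$. We write $\|\cdot\|$ for the norm in $L^2(\R^n)$, and $\|v\|_{H_h^k}=\|\langle hD\rangle^kv\|$.

\subsection{The smooth operator}\label{sec2b}
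Set $\D^\pm=h\nabla\pm\nabla\varphi$, and define $P$ by
\[
\langle Pv,w\rangle=\int A_0\D^-v\cdot\overline{\D^+w}\,\d x .
\]
Thus $P=-h^2e^{\varphi/h}\diver A_0\nabla e^{-\varphi/h}$ has semiclassical principal symbol $p$. By \eqref{bracket} and G\aa rding's inequality, we have the Carleman estimate \cite[Chapter~VIII]{Hormander}
\begin{equation}\label{carleman}
h^{1/2}\|v\|\le C\|Pv\|,\qquad v\in C_0^\infty(U).
\end{equation}
On all of $\R^n$, ellipticity for large $\xi$ gives $\|v\|_{H^2_h}\le C(\|Pv\|+\|v\|)$, and the same holds for $P^*$.

We need a version of \eqref{carleman} in which the gain is shared equally by the two arguments of the form. Fix a smooth $\vartheta$, $0\le\vartheta\le1$, which vanishes on $\supp\chi$ and equals one off a compact subset of $U$. Let
\[
\mathcal N=P^*P+h\vartheta^2,
\]
a self-adjoint operator with domain $H^4(\R^n)$. Let $X^\sigma$ be the domain of $\mathcal N^{\sigma/2}$, with norm $\|\mathcal N^{\sigma/2}v\|$. We write $X=X^{1/2}$, and $X^*$ for its dual with respect to the $L^2$ pairing.

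\begin{lemma}\label{lemma1}
We have $\mathcal N\ge h/C$, and
\begin{gather}
\|v\|_{X^1}\asymp\|Pv\|+h^{1/2}\|v\|\asymp\|P^*v\|+h^{1/2}\|v\|,\label{X1}\\
C^{-1}h^{1/4}\|v\|_{H_h^1}\le\|v\|_X\le C\|v\|_{H_h^1}.\label{XH}
\end{gather}
The operator $\U=P\mathcal N^{-1/2}$ is uniformly bounded on $X$, and
\begin{equation}\label{polar}
\langle Pv,\U v\rangle=\|v\|_X^2\qquad\text{if }v\in X,\ \vartheta v=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_1\in C_0^\infty(U)$, $0\le\chi_1\le1$, be equal to one where $\vartheta\ne1$. Apply \eqref{carleman} to $\chi_1v$. The commutator is $O(h)\|v\|_{H_h^1}$, so
\[
h^{1/2}\|v\|\le C\|Pv\|+Ch\|v\|+h^{1/2}\|\vartheta v\|.
\]
This proves $\mathcal N\ge h/C$ and the first equivalence in \eqref{X1}. The second one follows from
\[
\|Pv\|^2-\|P^*v\|^2=\langle[P^*,P]v,v\rangle=O(h)\|v\|^2_{H^2_h}
\]
and the elliptic estimates. In particular, $C^{-1}h^{1/2}\|v\|_{H_h^2}\le\|v\|_{X^1}\le C\|v\|_{H^2_h}$. Interpolation with $X^0=L^2$ gives \eqref{XH}.

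The operator $\U$ is a contraction on $L^2$. For $v\in X^1$,
\begin{equation}\label{PU}
P^*\U v=\mathcal N^{1/2}v-h\vartheta^2\mathcal N^{-1/2}v .
\end{equation}
The last term has norm at most $Ch^{1/2}\|v\|$. By \eqref{X1}, $\U$ is bounded on $X^1$, and therefore on $X$ by interpolation. Pairing \eqref{PU} with $v$ yields
\[
\langle Pv,\U v\rangle=\|v\|_X^2-h\langle\vartheta v,\vartheta\mathcal N^{-1/2}v\rangle .
\]
This extends by density to $v\in X$, and proves \eqref{polar}.
\end{proof}

\subsection{Freezing the coefficients}\label{sec2c}
Let $y$ range over the lattice $h^{1/2}\mathbb Z^n$. Take real cutoffs $\chi_y$ and $\tilde\chi_y$, obtained by translating and dilating two fixed functions in $C_0^\infty$ to the point $y$ and the scale $h^{1/2}$, with
\[
\sum_y\chi_y^2=1,\qquad 0\le\tilde\chi_y\le1,\qquad \tilde\chi_y=1\text{ near }\supp\chi_y .
\]
Set
\[
m_y(\xi)=h^{1/2}+|p(y,\xi)|.
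\]
We also write $m_y$ for the Fourier multiplier $m_y(hD)$.

For a large constant $K$, specified in Section~\ref{sec2d}, the operator $P+K$ is coercive on $H^1_h$. Put
\[
v^\sharp=K(P+K)^{-1}v.
\]
The map $v\mapsto v^\sharp$ commutes with $P$ and is uniformly bounded from $H_h^k$ to $H_h^{k+2}$ for $k=0,2$.

\begin{lemma}\label{lemma2}
Let $\Theta$ be a differential operator of order at most one in $hD$, whose coefficients are uniformly bounded with all derivatives. Then
\[
\sum_y\big\|m_y^{1/2}\langle hD\rangle^{-1}\chi_y\Theta v\big\|^2+\sum_y\big\|m_y^{1/2}\langle hD\rangle\chi_y\Theta v^\sharp\big\|^2\le C\|v\|_X^2 .
\]
\end{lemma}

\begin{proof}
By interpolation, it suffices to prove the estimate with $m_y^{1/2}$ and $X$ replaced by $m_y^\sigma$ and $X^\sigma$, for $\sigma=0,1$. The case $\sigma=0$ follows from
\[
\sum_y\|\chi_yf\|^2_{H_h^{\pm1}}\le C\|f\|^2_{H_h^{\pm1}} .
\]
For $\sigma=1$, write
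\[
p(y,hD)\chi_y\Theta=\chi_y\Theta P+L_y .
\]
Here $L_y$ has order at most three in $hD$. Its coefficients are supported in $\supp\chi_y$, and they are $O(h^{1/2})$ together with their derivatives $(h\partial)^\beta$. Hence $\sum_y\|L_yf\|^2_{H_h^{k}}\le Ch\|f\|^2_{H_h^{k+3}}$ for $k=\pm1$. Use this with $k=-1$, $f=v$, and with $k=1$, $f=v^\sharp$. Since $Pv^\sharp=(Pv)^\sharp$, both sums are bounded by $C(\|Pv\|^2+h\|v\|_{H^2_h}^2)\le C\|v\|_{X^1}^2$.
\end{proof}

\subsection{The Liouville transform}\label{sec2d}
Fix a real even $\Psi\in C_0^\infty(\R^n)$, equal to one for $|\xi|\le1$ and to zero for $|\xi|\ge2$. Define
\[
\ell=\tfrac12\Psi(hD)\log\gamma,\qquad a=e^\ell,\qquad r=\tfrac12\log\gamma-\ell,\qquad \kappa=h\nabla\ell,\qquad b=|r|+|\kappa|.
\]
None of these depends on $\theta$. The functions $\ell$ and $b$ are uniformly bounded. The regularity assumption gives $\|\log\gamma(\cdot+x)-\log\gamma\|_{L^4}\le C|x|^s$, and therefore
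\begin{equation}\label{b4}
\|b\|_{L^4}\le Ch^s .
\end{equation}
Define $P_\gamma\colon H^1\to H^{-1}$ by
\[
\langle P_\gamma v,w\rangle=\int e^{2r}A_0(\D^-v-\kappa v)\cdot\overline{(\D^+w-\kappa w)}\,\d x .
\]
For compactly supported $v$, this is the conjugated conductivity form:
\begin{equation}\label{liouville}
\langle P_\gamma v,w\rangle=h^2\int\gamma A_0\nabla\big(a^{-1}e^{-\varphi/h}v\big)\cdot\overline{\nabla\big(a^{-1}e^{\varphi/h}w\big)}\,\d x .
\end{equation}
We fix $K$ so that both $P+K$ and $P_\gamma+K$ are uniformly coercive on $H_h^1$.

Set $\B=P_\gamma-P$ and $Jv=(v,h\nabla v)$. Then
\begin{equation}\label{B1}
|\langle\B v,w\rangle|\le C\int b\,|Jv|\,|Jw|\,\d x .
\end{equation}
Expanding $e^{2r}$, we get more precisely
\begin{equation}\label{B2}
\langle\B v,w\rangle=\sum\int\beta\,\Theta v\,\overline{\Theta'w}\,\d x+O\big(\|bJv\|\,\|bJw\|\big).
\end{equation}
The sum is finite, each $\beta$ is one of $r,\kappa_1,\dots,\kappa_n$, and $\Theta,\Theta'$ are as in Lemma~\ref{lemma2}.

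We will need a dyadic decomposition of these $\beta$. Let $\nu_0$ be the power of two in $(h^{1/2}/2,h^{1/2}]$. For dyadic $\nu\in(\nu_0,1]$, put $\mathcal E_\nu=1-\Psi(4hD/\nu)$, and let $\mathcal E_{\nu_0}$ be the identity. These operators are uniformly bounded on $L^\infty$. We claim that
\begin{equation}\label{dyadic}
\beta=\sum_{\nu_0\le\nu\le1}\beta_\nu,\qquad \mathcal E_\nu\beta_\nu=\beta_\nu,\qquad \nu^{-2}\|\beta_\nu\|^4_{L^4}\le Ch^{4s}.
\end{equation}
For $\beta=r$, take a single term, with $\nu=1$. For $\beta=\kappa_j$, split the factor $\Psi(hD)$ in the definition of $\ell$ into $\Psi(hD/\nu)-\Psi(2hD/\nu)$, $\nu>\nu_0$, and $\Psi(hD/\nu_0)$. Each $\beta_\nu$ is then $\nu$ times the convolution of $\log\gamma$ with a Schwartz kernel of mean zero at the scale $h/\nu$. Thus $\|\beta_\nu\|_{L^4}\le C\nu(h/\nu)^s$, which implies \eqref{dyadic} because $s\le1/2$.

\subsection{Counting the exceptional modes}\label{sec2e}
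Set
\[
\delta=\frac{4s-1}{2n+14},\qquad R=h^{-\delta}.
\]
For $\rho=2^kh^{1/2}$, $k=0,1,\dots$, let
\[
\Omega_{y,\rho}=\{\xi:\ |\xi|\le R,\ \rho\le m_y(\xi)<2\rho\}.
\]
These sets depend on $\theta$. They are empty unless $\rho\le CR^2$, which leaves $O(|\log h|)$ values of $\rho$. The next lemma is the place where we use $n\ge3$.

\begin{lemma}\label{lemma3}
Uniformly in $y$, $\rho$, $\rho'$ and $\omega\in\R^n$,
\begin{align}
\int_{|\theta|\le\theta_0}|\Omega_{y,\rho}|\,\d\theta&\le CR^{2n}|\log h|\,\rho^2,\label{vol1}\\
\int_{|\theta|\le\theta_0}|\Omega_{y,\rho}\cap(\Omega_{y,\rho'}+\omega)|\,\d\theta&\le CR^{2n}|\log h|\,\frac{\rho^2\rho'^2}{h+|\omega|^2}.\label{vol2}
\end{align}
\end{lemma}

\begin{proof}
Use $\zeta=A_0(y)^{1/2}(\xi+\i\nabla\varphi_0(y)+\i\theta)\in\C^n$ as the variable of integration in place of $(\xi,\theta)$. Then $p(y,\xi)=\zeta\cdot\zeta$ and $|\zeta|\le CR$. Fix all components except $\zeta_2,\zeta_3$, and set $z_\pm=\zeta_2\pm\i\zeta_3$. The condition $|\zeta\cdot\zeta|\le2\rho$ says that $z_+z_-$ lies in a given disk of radius $2\rho$. The set of such $(z_+,z_-)$ has measure at most
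\[
C\int_{|z_+|\le CR}\min\big(R^2,\rho^2|z_+|^{-2}\big)\,\d\Re z_+\,\d\Im z_+\le C\rho^2|\log h| .
\]
Integrating in the other components proves \eqref{vol1}.

For \eqref{vol2}, we may assume by symmetry that $\rho\le\rho'$. Rotate so that $A_0(y)^{1/2}\omega=te_1$, where $t\asymp|\omega|$. Then
\[
|2t\zeta_1-t^2|=|p(y,\xi)-p(y,\xi-\omega)|\le4\rho' .
\]
Thus $\zeta_1$ is confined to a set of area at most
\[
C\min\big(R^2,\rho'^2/|\omega|^2\big)\le CR^2\rho'^2/(h+|\omega|^2),
\]
where we used $\rho'^2\ge h$. The other components are treated as before.
\end{proof}

Let $\Pi$ and $\Pi_{y,\rho}$ be the semiclassical Fourier multipliers by the indicators of $\{|\xi|\le R\}$ and $\Omega_{y,\rho}$. On $\bigoplus_yL^2(\R^n)$, consider the block diagonal operators
\[
S=\bigoplus_y\tilde\chi_yb\,\Pi m_y^{-1/2},\qquad
T_\beta=\bigoplus_ym_y^{-1/2}\Pi\,\tilde\chi_y\beta\,\Pi m_y^{-1/2},
\]
where $\beta\in\{r,\kappa_1,\dots,\kappa_n\}$.

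\begin{lemma}\label{lemma4}
For each small $h$, there are $\theta$ and a closed subspace of codimension $O(h^{1-n+2\delta}|\log h|^7)$ on which $S$ and all the $T_\beta$ have norm at most $h^{2\delta}$.
\end{lemma}

\begin{proof}
The operator $T_\beta$ is the sum of $O(|\log h|^3)$ operators
\[
T^{\rho,\rho',\nu}[f]=\bigoplus_ym_y^{-1/2}\Pi_{y,\rho}\,(\tilde\chi_y\mathcal E_\nu f)\,\Pi_{y,\rho'}m_y^{-1/2},\qquad f=\beta_\nu .
\]
Clearly,
\begin{equation}\label{op}
\|T^{\rho,\rho',\nu}[f]\|\le C(\rho\rho')^{-1/2}\|f\|_{L^\infty}.
\end{equation}
Next, set $f_y=\tilde\chi_y\mathcal E_\nu f$. Computing the kernel on the Fourier side, we get
\[
\|T^{\rho,\rho',\nu}[f]\|^2_\HS\le\frac{Ch^{-n}}{\rho\rho'}\sum_y\int|\widehat{f_y}(k)|^2\,|\Omega_{y,\rho}\cap(\Omega_{y,\rho'}+hk)|\,\d k .
\]
Moreover,
\begin{equation}\label{lowfreq}
\sum_y\int\frac{|\widehat{f_y}(k)|^2}{h+|hk|^2}\,\d k\le C\nu^{-2}\|f\|^2 .
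\end{equation}
For $\nu=\nu_0$, this is Plancherel's identity. For $\nu>\nu_0$, write $\mathcal E_\nu f=h\diver\mathbf e$ with $\|\mathbf e\|\le C\nu^{-1}\|f\|$. Then $f_y=h\diver(\tilde\chi_y\mathbf e)-h\nabla\tilde\chi_y\cdot\mathbf e$ and $|h\nabla\tilde\chi_y|\le Ch^{1/2}$, which gives \eqref{lowfreq}. By \eqref{vol2}, for $f$ independent of $\theta$,
\begin{equation}\label{hs}
\int\|T^{\rho,\rho',\nu}[f]\|^2_\HS\,\d\theta\le Ch^{-n}R^{2n}|\log h|\,\rho\rho'\nu^{-2}\|f\|^2 .
\end{equation}

Split $\beta_\nu=f'+f''$, where $f'$ is the part of $\beta_\nu$ on the set $|\beta_\nu|\le h^{3\delta}(\rho\rho')^{1/2}$. By \eqref{op}, $f'$ contributes an operator of norm $O(h^{3\delta})$. On the other hand,
\[
\rho\rho'\|f''\|^2\le h^{-6\delta}\|\beta_\nu\|_{L^4}^4 .
\]
Insert this in \eqref{hs}, use \eqref{dyadic}, and sum over $\rho,\rho',\nu$. We obtain $T_\beta=T'+T''$, with
\begin{equation}\label{split}
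\|T'\|\le Ch^{3\delta}|\log h|^3,\qquad \int\|T''\|_\HS^2\,\d\theta\le Ch^{4s-n-(2n+6)\delta}|\log h|^7 .
\end{equation}

The operator $S$ has the same decomposition. For each $\rho$, split $b=b'+b''$ at the level $h^{3\delta}\rho^{1/2}$. Then $b'$ contributes an operator of norm $O(h^{3\delta})$, while
\[
\sum_y\|\tilde\chi_yb''\,\Pi_{y,\rho}m_y^{-1/2}\|_\HS^2\le Ch^{-n}\rho^{-1}\sum_y|\Omega_{y,\rho}|\,\|\tilde\chi_yb''\|^2 .
\]
Since $\rho\|b''\|^2\le h^{-6\delta}\|b\|_{L^4}^4$, the bounds \eqref{vol1} and \eqref{b4} give \eqref{split} for $S$.

Choose $\theta$ for which the sum of these finitely many squared Hilbert--Schmidt norms is at most its mean. The total number of singular values larger than $h^{3\delta}$ of the Hilbert--Schmidt parts is then at most
\[
Ch^{4s-n-(2n+12)\delta}|\log h|^7=Ch^{1-n+2\delta}|\log h|^7 .
\]
Take the orthogonal complement of the corresponding right singular vectors.
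\end{proof}

From now on, $\theta=\theta(h)$ is the one provided by Lemma~\ref{lemma4}.

\begin{lemma}\label{lemma5}
For small $h$, there is a subspace $E\subset X$ of codimension at most $h^{1-n+\delta}$ such that for $v,z\in E$,
\[
\|bJv^\sharp\|\le Ch^{\delta}\|v\|_X,\qquad \|bJz\|\le C\|z\|_X,\qquad |\langle\B v^\sharp,z\rangle|\le Ch^\delta\|v\|_X\|z\|_X .
\]
\end{lemma}

\begin{proof}
Let $\Theta,\Theta'$ run over the components of $J$ and the operators in \eqref{B2}. Put $f=\Theta v^\sharp$, $f'=\Theta'z$, and write
\[
\chi_yf=\Pi m_y^{-1/2}G_y+e_y,\qquad G_y=\Pi m_y^{1/2}\chi_yf,\qquad e_y=(1-\Pi)\chi_yf .
\]
Define $G'_y,e'_y$ from $f'$ in the same way. For $|\xi|\ge R$, we have $m_y\ge\langle\xi\rangle^2/C$. Lemma~\ref{lemma2} therefore gives, in the norm of $\bigoplus_yL^2$,
\begin{alignat*}{2}
\|G\|&\le C\|v\|_X,&\qquad\|e\|&\le CR^{-2}\|v\|_X,\\
\|G'\|&\le CR\|z\|_X,&\qquad\|e'\|&\le C\|z\|_X .
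\end{alignat*}
Let $E$ consist of those elements of $X$ for which all the associated sequences $G$ and $G'$ lie in the subspace of Lemma~\ref{lemma4}. Its codimension is at most $h^{1-n+\delta}$ for small $h$.

Let $v,z\in E$. Since $\sum\chi_y^2=1$ and $b$ is bounded,
\[
\|bf\|\le\|SG\|+C\|e\|\le Ch^{2\delta}\|v\|_X,\qquad \|bf'\|\le\|SG'\|+C\|e'\|\le C\|z\|_X .
\]
This proves the first two estimates, and it bounds the remainder in \eqref{B2} for the pair $v^\sharp,z$. For the other terms in \eqref{B2}, we use $|\beta|\le b$ to get
\[
\Big|\int\beta f\bar f'\,\d x\Big|
\le|\langle T_\beta G,G'\rangle|+\|e\|\,\|SG'\|+\|bf\|\,\|e'\|\le Ch^\delta\|v\|_X\|z\|_X . \qedhere
\]
\end{proof}

\subsection{The Carleman estimate with a defect, and wave packets}\label{sec2f}
Lemma~\ref{lemma5} concerns $v^\sharp$ rather than $v$. This is unavoidable, since $b$ need not be small in $L^\infty$. We compensate by correcting the test function. Let $\mathcal R=(P_\gamma+K)^{-1}$, which is uniformly bounded from $H_h^{-1}$ to $H_h^1$, and set
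\[
\tilde z=z-\mathcal R^*\B^*z .
\]

\begin{proposition}\label{pr1}
For $v,z\in E$,
\begin{gather}
\|\tilde z-z\|_{H_h^1}\le C\|z\|_X,\label{corr}\\
|\langle P_\gamma v,\tilde z\rangle-\langle Pv,z\rangle|\le Ch^\delta\|v\|_X\|z\|_X .\label{compare}
\end{gather}
If $\supp v\subset\supp\chi$, $v\in E$ and $\U v\in E$, then for small $h$,
\begin{equation}\label{defect}
\|v\|_X\le C\|P_\gamma v\|_{X^*}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{B1} and Lemma~\ref{lemma5},
\begin{equation}\label{Bneg}
\|\B^*z\|_{H_h^{-1}}\le C\|z\|_X,\qquad \|\B v^\sharp\|_{H_h^{-1}}\le Ch^\delta\|v\|_X .
\end{equation}
The first bound implies \eqref{corr}. The definition of $\tilde z$ gives $\langle(P_\gamma+K)v,\tilde z\rangle=\langle(P+K)v,z\rangle$, that is,
\[
\langle P_\gamma v,\tilde z\rangle-\langle Pv,z\rangle=K\langle v,z-\tilde z\rangle=\langle\B K\mathcal Rv,z\rangle .
\]
By the resolvent identity, $K\mathcal Rv=v^\sharp-\mathcal R\B v^\sharp$. The right-hand side is therefore
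\[
\langle\B v^\sharp,z\rangle-\langle\mathcal R\B v^\sharp,\B^*z\rangle ,
\]
and \eqref{compare} follows from Lemma~\ref{lemma5} and \eqref{Bneg}.

Finally, take $z=\U v$. By Lemma~\ref{lemma1} and \eqref{corr}, both $\|z\|_X$ and $\|\tilde z\|_X$ are at most $C\|v\|_X$. Hence \eqref{polar} and \eqref{compare} give
\[
\|v\|_X^2\le C\|P_\gamma v\|_{X^*}\|v\|_X+Ch^\delta\|v\|_X^2 .
\]
Absorbing the last term proves \eqref{defect}.
\end{proof}

We now show that the approximate solutions of $P^*z=0$ seen by $Q$ outnumber the exceptional modes. Set
\[
q(z)=\int_BQ\D^+z\cdot\overline{\D^+z}\,\d x .
\]

\begin{lemma}\label{lemma6}
For small $h$, there is a space $Z\subset H^2(\R^n)$ of dimension at least $h^{1-n}/C$ such that
\[
\|z\|^2_{H_h^1}+h^{-2}\|P^*z\|^2\le Cq(z),\qquad z\in Z .
\]
\end{lemma}

\begin{proof}
Let $y$ range over the lattice points whose cubes of side $h^{1/2}$ meet $B$. For each $y$, the set $\Sigma_y=\{\eta:p(y,\eta)=0\}$ is an $(n-2)$-dimensional ellipsoid in the hyperplane $A_0\nabla\varphi\cdot\eta=0$. Let $\eta$ range over a maximal $h^{1/2}$-separated subset of $\Sigma_y$. The number of pairs $(y,\eta)$ is $N\asymp h^{1-n}$.

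Let $p^*=A_0(\xi-\i\nabla\varphi)\cdot(\xi-\i\nabla\varphi)$ be the principal symbol of $P^*$. At $(y,\eta)$, set $\mathbf u=\partial_\xi p^*$ and $\mathbf v=-\partial_xp^*$. The vectors $\Re\mathbf u$ and $\Im\mathbf u$ are uniformly independent, and by \eqref{bracket},
\[
t:=\frac{\Im(\mathbf v\cdot\bar{\mathbf u})}{|\mathbf u|^2}=\frac{\{\Re p,\Im p\}}{|\mathbf u|^2}\asymp1 .
\]
Since $\Im\big((\mathbf v-\i t\mathbf u)\cdot\bar{\mathbf u}\big)=0$, there is a uniformly bounded real symmetric matrix $Y_0$ with $Y_0\mathbf u=\mathbf v-\i t\mathbf u$. Thus $Y=Y_0+\i t\,{\rm Id}$ satisfies $Y\mathbf u=\mathbf v$. Set
\[
z_{y,\eta}=h^{-n/4}e^{\i\Phi/h},\qquad \Phi=\eta\cdot(x-y)+\tfrac12Y(x-y)\cdot(x-y).
\]
Then $p^*(x,\nabla\Phi)$ vanishes to second order at $x=y$. Consequently, $z_{y,\eta}$, the components of $h\nabla z_{y,\eta}$, and $h^{-1}P^*z_{y,\eta}$ all have the form
\[
h^{-n/4}e^{\i\eta\cdot(x-y)/h}f\big(h^{-1/2}(x-y)\big),
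\]
with $f$ in a bounded subset of the Schwartz space. The inner product of two such functions decays faster than any power of $h^{-1/2}|(y,\eta)-(y',\eta')|$. Schur's test then gives
\begin{equation}\label{bessel}
\|z\|_{H_h^1}+h^{-1}\|P^*z\|\le C|\mathbf a|\qquad\text{for }z=\sum a_{y,\eta}z_{y,\eta},\quad \mathbf a\in\C^N .
\end{equation}

In particular, $\mathbf a\mapsto q(z)$ is a nonnegative Hermitian form on $\C^N$ of bounded norm. We estimate its trace. We have
\[
\D^+z_{y,\eta}=(\nabla\varphi(y)+\i\eta)z_{y,\eta}+O_{L^2}(h^{1/2}),
\]
and $|z_{y,\eta}|^2\ge h^{-n/2}/C$ on the cube of $y$. Choose $n-1$ points of $\Sigma_y$ which, together with $\nabla\varphi(y)$, form a uniformly independent basis of $\R^n$. A small fixed cap around each of them contains a fixed proportion of the points $\eta$. Hence, for every $x$,
\[
\sum_\eta\big(Q(x)\nabla\varphi(y)\cdot\nabla\varphi(y)+Q(x)\eta\cdot\eta\big)\ge C^{-1}h^{-(n-2)/2}\tr Q(x).
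\]
It follows that the trace is at least
\[
C^{-1}h^{1-n}\int_B\tr Q\,\d x-Ch^{1/2}N\ge c_2N,\qquad c_2>0 .
\]
Since the eigenvalues are bounded, a fixed proportion of them exceed $c_2/2$. On the span of the corresponding eigenvectors, $q(z)\ge c_2|\mathbf a|^2/2$, so $\mathbf a\mapsto z$ is injective there. Let $Z$ be the image of this span, and use \eqref{bessel}.
\end{proof}

\subsection{Completion of the proof}\label{sec2g}
Assume \eqref{contra}, and let $F\in L^2(B;\C^n)$. By the Cauchy--Schwarz inequality,
\[
\Big|\int_BQF\cdot\nabla\bar u\,\d x\Big|\le C\|F\|\,\|\d u\|_{L^2(M\setminus W)},\qquad u\in\mathcal H_g .
\]
The Riesz theorem provides a vector density $F'\in L^2(M\setminus W)$, depending linearly on $F$, with $\|F'\|\le C\|F\|$, such that
\[
\mathcal F(\phi):=\int_BQF\cdot\nabla\bar\phi\,\d x-\int_{M\setminus W}F'\cdot\nabla\bar\phi\,\d x
\]
vanishes for $\phi\in\mathcal H_g$. Let $V\in H_0^1(M)$ solve
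\begin{equation}\label{V}
\int_MA_g\nabla V\cdot\nabla\bar\phi\,\d x=\mathcal F(\phi)\qquad\text{for }\phi\in H_0^1(M).
\end{equation}
Then $\|V\|_{H^1}\le C\|F\|$. Both sides of \eqref{V} vanish for $\phi\in\mathcal H_g$. Thus \eqref{V} holds for every $\phi\in H^1(M)$ whose trace has compact support in $\Gamma$. Extend $V$ by zero outside $M$. Since $U\cap M\subset W$ and $U\cap\bo\subset\Gamma$, we get
\begin{equation}\label{VU}
\int_U\gamma A_0\nabla V\cdot\nabla\bar\phi\,\d x=\int_BQF\cdot\nabla\bar\phi\,\d x
\end{equation}
for all $\phi\in H^1$ with compact support in $U$.

Given $z\in Z$, apply this construction to $F=h^{-1}ae^{-\varphi/h}\D^+z|_B$, and set
\[
v=ae^{\varphi/h}\chi V\in X .
\]
Then $v$ depends linearly on $z$. The requirements
\[
z\in E,\qquad v\in E,\qquad \U v\in E
\]
are at most $3h^{1-n+\delta}$ linear conditions on $z$. By Lemma~\ref{lemma6}, for small $h$ they hold for some $z\in Z$ with $q(z)=1$. For this $z$,
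\begin{equation}\label{zbounds}
\|z\|_{H_h^1}\le C,\qquad \|P^*z\|\le Ch,\qquad \|z\|_X\le\|z\|_{X^1}^{1/2}\|z\|^{1/2}\le Ch^{1/4},
\end{equation}
where we used \eqref{X1}.

Let $w\in H^1(\R^n)$. Use \eqref{liouville}, and then \eqref{VU} with $\phi=\chi a^{-1}e^{\varphi/h}w$. The terms containing $\nabla\chi$ are integrals over $M\cap\supp\nabla\chi$. Since $\|V\|_{H^1}\le Ch^{-1}e^{-\inf_B\varphi/h}$, they are exponentially small by \eqref{gap}. We obtain
\begin{equation}\label{main}
\langle P_\gamma v,w\rangle=\int_BQ\D^+z\cdot\overline{(\D^+w-\kappa w)}\,\d x+O(e^{-c_1/h})\|w\|_{H_h^1}.
\end{equation}
By \eqref{XH}, this implies $\|P_\gamma v\|_{X^*}\le Ch^{-1/4}$. Estimate \eqref{defect} now gives
\begin{equation}\label{vbounds}
\|v\|_X\le Ch^{-1/4},\qquad \|v\|\le Ch^{-1/2}.
\end{equation}

We evaluate $\langle P_\gamma v,\tilde z\rangle$ in two ways. By \eqref{corr}, Lemma~\ref{lemma5} and \eqref{zbounds}, both $\|\tilde z-z\|_{H_h^1}$ and $\|\kappa z\|$ are $O(h^{1/4})$. So \eqref{main} yields
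\[
\langle P_\gamma v,\tilde z\rangle=q(z)+O(h^{1/4})=1+O(h^{1/4}).
\]
On the other hand, \eqref{compare}, \eqref{zbounds} and \eqref{vbounds} yield
\[
|\langle P_\gamma v,\tilde z\rangle|\le\|v\|\,\|P^*z\|+Ch^\delta\|v\|_X\|z\|_X\le Ch^{1/2}+Ch^\delta .
\]
For small $h$, this is a contradiction. Theorem~\ref{thm1} is proved. \qed

\section{Proof of Theorem~\ref{thm2}}\label{sec3}
We use the standard monotonicity inequalities, see \cite{HU}, whose proof we recall. Write $A=A_g$ and $\tilde A=A_{\tilde g}$. Let $u\in\mathcal H_g$ and $\tilde u\in\mathcal H_{\tilde g}$ have the same trace. Since the DN maps agree, $u$ and $\tilde u$ have the same energy for their respective conductivities. The Dirichlet principle for $\tilde A$ gives
\begin{equation}\label{mono1}
\int_M(A-\tilde A)\nabla u\cdot\nabla\bar u\,\d x\le0 .
\end{equation}
Since $\tilde u-u\in H_0^1(M)$, the integral $\int_MA\nabla u\cdot\nabla\bar{\tilde u}\,\d x$ is also equal to the common energy. Expanding
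\[
\int_M\big|\tilde A^{1/2}\nabla\tilde u-\tilde A^{-1/2}A\nabla u\big|^2\,\d x\ge0,
\]
we get
\begin{equation}\label{mono2}
\int_MA(A^{-1}-\tilde A^{-1})A\nabla u\cdot\nabla\bar u\,\d x\le0 .
\end{equation}

If $\tilde A\le A$ in $W$, let $Q=A-\tilde A$ there. If $\tilde A\ge A$ in $W$, let $Q=A(A^{-1}-\tilde A^{-1})A$. In both cases $Q\ge0$ in $W$, and \eqref{mono1} or \eqref{mono2} shows that \eqref{contra} holds, once $Q$ is divided by the volume density. By Theorem~\ref{thm1}, $Q=0$ a.e.\ in $W$. Thus $\tilde A=A$ in $W$. As $n\ge3$, the conductivity determines the metric by $g=(\det A_g)^{1/(n-2)}A_g^{-1}$, so $\tilde g=g$ a.e.\ in $W$. \qed

\section{Proof of Corollary~\ref{cor}}\label{sec4}
(a) Let $G$ be a component of $M\setminus(D_1\cup D_2)$ which meets $\Gamma$. If the relative boundary of $G$ lies in $D_1\cap D_2$, then $G$ is open and closed in each of the connected sets $M\setminus D_j$. In that case, $D_1=D_2$.

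Otherwise, after renumbering, $G$ has a boundary point $x\in\partial D_2\setminus D_1$. Let $B$ be a ball about $x$ as in the hypothesis, disjoint from $D_1$. The set $W=G\cup B$ is open and connected, and $g_1=g$ in $W$. The difference $A_{g_2}-A_{g_1}$ vanishes in $G$. In $B$, it has one sign and is not a.e.\ zero. This contradicts Theorem~\ref{thm2}.

(b) The functions $\sigma_j$ are Lipschitz, so $c+\sigma_1$ satisfies \eqref{reg}. Suppose that $\sigma=\sigma_2-\sigma_1$ is not identically zero in $M$. The hyperplanes spanned by the faces of the two triangulations divide $M$ into cells, on each of which $\sigma$ is a polynomial. After shrinking $\Gamma$, a one-sided neighborhood of $\Gamma$ lies in the closure of a single cell.

Join $\Gamma$ to a point where $\sigma\ne0$ by a path in $\Mint$ which crosses the hyperplanes transversally, one at a time. Consider the first cell along the path in which $\sigma\not\equiv0$. The path enters it through a small piece $\Sigma$ of $\Gamma$ or of a hyperplane. Choose $x\in\Sigma$ at which the order of vanishing of this polynomial in the normal direction is least. Near $x$, the polynomial is a power of the distance to $\Sigma$ times a nonvanishing function. Hence $\sigma$ has a fixed sign near $x$ on the side of this cell. Let $W$ be the union of a small neighborhood of $x$ in $M$ and a thin neighborhood of a path from $\Gamma$ to it through the preceding cells, where $\sigma=0$. Then $\sigma$ has one sign in $W$ and is not identically zero there. This contradicts Theorem~\ref{thm2}.

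(c) Choose a sequence $u_k$ which is dense in the real elements of $\mathcal H_g$ for the $H^1$ norm. Let $Q(x)$ be the squared distance to the span of the covectors $\d u_k(x)$. Then $Q$ is bounded and measurable, and $Q(\d u,\d\bar u)=0$ a.e.\ for every $u\in\mathcal H_g$. Theorem~\ref{thm1}, with $W=M$, shows that $Q=0$ a.e. If $c$ is H\"older continuous, the $u_k$ are $C^1$ in $\Mint$ by the Schauder estimates. The set where their differentials span is then open, and the inverse function theorem completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Calderon}
A.~P. Calder\'on.
\newblock On an inverse boundary value problem.
\newblock In {\em Seminar on Numerical Analysis and its Applications to Continuum Physics}, pages 65--73. Soc. Brasil. Mat., Rio de Janeiro, 1980.

\bibitem{CR}
P.~Caro and K.~M. Rogers.
\newblock Global uniqueness for the Calder\'on problem with Lipschitz conductivities.
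\newblock {\em Forum Math. Pi}, 4:e2, 2016.

\bibitem{CFKU}
C.~I. C\^arstea, A.~Feizmohammadi, K.~Krupchyk, and G.~Uhlmann.
\newblock The anisotropic Calder\'on problem and its linearizations from local boundary measurements.
\newblock Preprint, arXiv:2612.32591.

\bibitem{CJLT}
L.~Chen, Y.~Jiang, H.~Liu, and L.~Tao.
\newblock Determining $W^{1,2}$ conductivities for Calder\'on's problem in $\R^n$.
\newblock Preprint, arXiv:2610.01529.

\bibitem{Cwikel}
M.~Cwikel.
\newblock Weak type estimates for singular values and the number of bound states of Schr\"odinger operators.
\newblock {\em Ann. of Math. (2)}, 106:93--100, 1977.

\bibitem{DKN}
T.~Daud\'e, N.~Kamran, and F.~Nicoleau.
\newblock On non-uniqueness for the anisotropic Calder\'on problem with partial data.
\newblock arXiv:1901.10467.

\bibitem{Gebauer}
B.~Gebauer.
\newblock Localized potentials in electrical impedance tomography.
\newblock {\em Inverse Probl. Imaging}, 2:251--269, 2008.

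\bibitem{Haberman}
B.~Haberman.
\newblock Uniqueness in Calder\'on's problem for conductivities with unbounded gradient.
\newblock {\em Comm. Math. Phys.}, 340:639--659, 2015.

\bibitem{HT}
B.~Haberman and D.~Tataru.
\newblock Uniqueness in Calder\'on's problem with Lipschitz conductivities.
\newblock {\em Duke Math. J.}, 162:497--516, 2013.

\bibitem{HU}
B.~Harrach and M.~Ullrich.
\newblock Monotonicity-based shape reconstruction in electrical impedance tomography.
\newblock {\em SIAM J. Math. Anal.}, 45:3382--3403, 2013.

\bibitem{Hormander}
L.~H\"ormander.
\newblock {\em Linear Partial Differential Operators}.
\newblock Springer-Verlag, Berlin, 1963.

\bibitem{Isakov}
V.~Isakov.
\newblock On uniqueness of recovery of a discontinuous conductivity coefficient.
\newblock {\em Comm. Pure Appl. Math.}, 41:865--877, 1988.

\bibitem{Jeznach}
C.~Jeznach.
\newblock Elliptic unique continuation below the Lipschitz threshold.
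\newblock Preprint, arXiv:2507.23614.

\bibitem{KV}
R.~V. Kohn and M.~Vogelius.
\newblock Determining conductivity by boundary measurements. II. Interior results.
\newblock {\em Comm. Pure Appl. Math.}, 38:643--667, 1985.

\bibitem{Lin}
Y.-H. Lin.
\newblock The anisotropic Calder\'on problem: rigidity near the Euclidean metric.
\newblock Preprint, arXiv:2609.17261.

\bibitem{Liu}
Liu.
\newblock Boundary measurements and unique continuation for scalar H\"older conductivities.
\newblock Preprint, arXiv:2612.10207.

\bibitem{Miller}
K.~Miller.
\newblock Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients.
\newblock {\em Arch. Rational Mech. Anal.}, 54:105--117, 1974.

\bibitem{MTS}
S.~Mu\~noz-Thon and P.~Stefanov.
\newblock Local rigidity of conformally Euclidean metrics for the anisotropic Calder\'on problem.
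\newblock Preprint, arXiv:2609.13400.

\bibitem{OpenAI-rough}
OpenAI.
\newblock Nonuniqueness for bounded measurable scalar conductivities in three dimensions.
\newblock Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{OpenAI-smooth}
OpenAI.
\newblock Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch.
\newblock Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{PPU}
L.~P\"aiv\"arinta, A.~Panchenko, and G.~Uhlmann.
\newblock Complex geometrical optics solutions for Lipschitz conductivities.
\newblock {\em Rev. Mat. Iberoamericana}, 19:57--72, 2003.

\bibitem{Plis}
A.~Pli\'s.
\newblock On non-uniqueness in Cauchy problem for an elliptic second order differential equation.
\newblock {\em Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.}, 11:95--100, 1963.

\bibitem{SU}
J.~Sylvester and G.~Uhlmann.
\newblock A global uniqueness theorem for an inverse boundary value problem.
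\newblock {\em Ann. of Math. (2)}, 125:153--169, 1987.

\bibitem{Borderline}
Revisiting the borderline between visibility and invisibility in the Calder\'on problem.
\newblock Preprint, arXiv:2612.17170.

\bibitem{SharpW12}
Sharp nonuniqueness for Calder\'on's problem below $W^{1,2}$.
\newblock Preprint, arXiv:2612.48640.

\end{thebibliography}

\end{document}
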